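\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bb}{\mathbf{b}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\Ext}{Ext}

\title{On the Similarity Problem in Weyl Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two elements of a domain are similar if they define isomorphic cyclic modules. We show that no algorithm decides whether two elements of the second Weyl algebra are similar, although this algebra is a finite factorization domain with a factorization algorithm. The same is true for operators in two variables with rational function coefficients. We also show that it is undecidable whether a module over the second Weyl algebra is a nontrivial direct sum, whether a system of two-sided linear equations over the first Weyl algebra is solvable, and whether a single linear partial differential equation in two variables has a nonzero polynomial or rational solution. The last problem was known to be undecidable in many variables, through Hilbert's tenth problem. For differential operators in one variable, similarity, decomposability and rational solvability are decidable, so the number of variables is optimal.
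\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The factorization of linear differential operators has been studied since the work of Landau and Loewy. An ordinary differential operator with rational function coefficients may have infinitely many factorizations, but its irreducible factors are determined up to order and similarity \cite{Ore}. Here two elements $L,L'$ of a domain $R$ are called \emph{similar} if the left modules $R/RL$ and $R/RL'$ are isomorphic. For differential operators this means that an invertible differential substitution carries the equation $Lu=0$ to the equation $L'u=0$.

Bell, Heinle and Levandovskyy \cite{BHL} proved that the Weyl algebras are finite factorization domains. Consequently their elements can be factored by an algorithm, in any number of variables \cite{HL}. One of the aims named in \cite{BHL} is to go on from elements to decompositions of modules, along the lines of Grigoriev and Schwarz \cite{GS}. The most basic questions there are whether two modules are isomorphic and whether a module is a direct sum. Both have algorithmic answers for ordinary differential operators (see \cite{Singer}), and Tsai and Walther \cite{TW} solved the isomorphism problem for holonomic modules over all Weyl algebras. The module of a single partial differential equation is not holonomic. For such modules one has procedures that search for homomorphisms of a prescribed degree \cite{CQ}, but no criterion for when to stop. We show that no such criterion exists.

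To state the results, let $k$ be a field of characteristic zero and consider the rings
\[
A_2=k[x,y]\langle\d_x,\d_y\rangle\ \subseteq\ B_2=k(x,y)\langle\d_x,\d_y\rangle\ \subseteq\ C_2=F\langle\d_y\rangle,
\]
where $F$ is the skew field of fractions of $k[x,y]\langle\d_x\rangle$. The first is the second Weyl algebra. The second is the usual setting of algorithms for partial differential equations. The third is the principal ideal domain in which the generalized factorization of Tsarev takes place \cite[\S3.1]{Tsarev}. The inputs of all decision problems below have coefficients in $\QQ$. Our main result is the following.

\begin{theorem}\label{thm:sim}
Let $R$ be one of $A_2$, $B_2$, $C_2$. There is no algorithm that decides, for two nonzero elements $L,L'\in A_2$, whether $L$ and $L'$ are similar in $R$.
\end{theorem}

In particular, the isomorphism problem for finitely presented modules over these rings is undecidable. The same holds in more variables (Remark \ref{rem:more}). Direct sum decompositions cannot be computed either.

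\begin{theorem}\label{thm:dec}
There is an integer $\ell$ with the following property. For $R$ as above, no algorithm decides, for an $\ell\times\ell$ matrix $\bL$ over $A_2$, whether $R^{1\times\ell}/R^{1\times \ell}\bL$ is a direct sum of two nonzero submodules. Nor is there an algorithm that decides whether two such matrices are conjugate under $GL_\ell(R)$.
\end{theorem}

Both theorems come from a fact about the first Weyl algebra $A_1=k[x]\langle\d\rangle$ and its skew field of fractions $D$. Linear equations over $A_1$ with all coefficients on one side can be solved by Gr\"obner bases. This is no longer so when coefficients appear on both sides.

\begin{theorem}\label{thm:lin}
There are $d\times d$ matrices $E_0,E_1,E_2$ over $A_1$ and a column $\mathbf e$, all defined over $\QQ$, and a nonrecursive set $H$ of positive integers, with the following property. For $n\ge1$ the system
\begin{equation}\label{eq:sys}
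E_0\bb+E_1\bb\,x+E_2\bb\,\d=x^n\mathbf e
\end{equation}
has a solution $\bb\in A_1^d$ if $n\in H$, and has no solution $\bb\in D^d$ if $n\notin H$.
\end{theorem}

The method also applies to solutions of a single equation. Polynomial and rational solutions of holonomic systems can be computed \cite{OTT}. For general linear partial differential equations, undecidability was proved by Denef and Lipshitz \cite{DL} for power series solutions, by Abramov and Petkov\v sek \cite{AP} for polynomial solutions, and by Paramonov \cite{Par} for rational solutions. These proofs apply a polynomial in the Euler operators $x_i\d_i$ to monomials and appeal to Hilbert's tenth problem. They therefore need nine or more variables. In two variables they lead to the problem of integer points on plane curves, which is not known to be undecidable. We obtain the optimal number of variables.

\begin{theorem}\label{thm:sol}
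There are operators $L,L'\in A_2$, defined over $\QQ$, and a nonrecursive set $H'\subseteq\NN$ such that the following are equivalent for $\lambda\in k$:
\begin{enumerate}
\item $(L+\lambda L')w=0$ has a nonzero solution $w\in k[x,y]$;
\item $(L+\lambda L')w=0$ has a nonzero solution $w\in k(x,y)$;
\item $\lambda\in H'$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ps}
There is no algorithm that decides, for $P\in A_2$ and $c\in\QQ[x,y]$, whether $Pu=c$ has a solution $u\in k[[x,y]]$.
\end{corollary}

Our source of undecidability is Conway's generalization of the Collatz map \cite{Conway}. Berg and Meinardus \cite{BM} observed that the Collatz map can be described by a linear functional equation involving the substitutions $x\mapsto x^a$. The new point is that these substitutions can be enforced by linear differential equations in two variables (Lemma \ref{lem:subst} and \S5). The passage from linear equations to matrices is a variant of Roth's construction \cite{Roth}. The passage from matrices to single elements uses a form of Stafford's cyclic vector argument \cite{Stafford} and the classical similarity of $1-\alpha\beta$ and $1-\beta\alpha$ (see \cite{Cohn}).

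The paper is organized as follows. In \S2 we recall Conway maps and their functional equations. In \S3 we prove Theorems \ref{thm:lin} and \ref{thm:dec}, and in \S4 we deduce Theorem \ref{thm:sim}. In \S5, which depends only on \S2, we prove Theorem \ref{thm:sol} and Corollary \ref{cor:ps}. Some remarks are collected in \S6.

\subsection{Notation}
We write $\d=\d_x$ and regard $A_1$ as a subalgebra of $A_2$. Modules are left modules unless stated otherwise. For an $\ell\times\ell$ matrix $\bL$ over $A_2$ we put $\cM(\bL)=A_2^{1\times\ell}/A_2^{1\times\ell}\bL$. In particular $\cM(L)=A_2/A_2L$ for an element $L$.

\section{Conway maps and associated functional equations}

\begin{definition}
A \emph{Conway map} is given by an integer $m\ge2$, a set $J\subseteq\{1,\ldots,m-1\}$, and integers $a_j\ge2m$ with $m\mid ja_j$, for $j\in J$. An integer $n$ is \emph{active} if $n\equiv j\pmod m$ for some $j\in J$, and in that case we put $g(n)=a_jn/m$. The \emph{orbit} of $n$ is the sequence $n,g(n),g^2(n),\ldots$, which stops at its first inactive term. The \emph{halting set} $H$ consists of the positive integers whose orbit is finite.
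\end{definition}

Note that $0$ is inactive and that $|g(n)|\ge2|n|$ for all active $n$. The next lemma is Conway's theorem \cite{Conway}. We recall the proof because we need this growth condition.

\begin{lemma}
There is a Conway map whose halting set is not recursive.
\end{lemma}

\begin{proof}
Take a register machine whose halting problem is undecidable \cite{Minsky}. Attach distinct primes $p_s$ to its states and $q_i$ to its registers, and let $m$ be the product of all these primes. Encode the state $s$ with register contents $r_i$ as $n=p_s\prod q_i^{r_i}$. One step of the machine multiplies $n$ by a number of the form $q_ip_{s'}/p_s$, $p_{s'}/(p_sq_i)$ or $p_{s'}/p_s$. This multiplier $\mu_j$ depends only on the residue $j$ of $n$ modulo $m$, and its denominator divides $\gcd(j,m)$.

Let $J$ consist of the residues divisible by exactly one $p_s$, with $s$ not a halting state. Choose a prime $p\ge2m$ and put $a_j=mp\mu_j$. The extra factors $p$ do not affect divisibility by the $p_s$ and $q_i$. Hence the orbit of the code of a configuration is finite exactly when the machine halts from that configuration.
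\end{proof}

We fix such a map for the rest of the paper. For a Laurent series $G=\sum G_nx^n\in k((x))$ we put
\[
\cT G=\sum_{n\text{ active}}G_nx^{g(n)}.
\]

\begin{lemma}\label{lem:orbit}
\textup{(a)} For $n\ge1$ the equation $G=x^n+\cT G$ has a unique solution in $k((x))$. It is a polynomial if $n\in H$, and it is not a rational function if $n\notin H$.

\textup{(b)} For $\lambda\in k$ the equation $xG'-\lambda G=\cT G$ has a nonzero solution $G\in xk[x]$ if and only if $\lambda\in H$. The exponents occurring in such a solution are exactly the terms of the orbit of $\lambda$.
\end{lemma}

\begin{proof}
(a) If $G=\cT G$, then every exponent of $G$ is the image under $g$ of an exponent of $G$ of smaller absolute value. So $G=0$, which gives uniqueness. The sum of the monomials $x^i$ over the orbit of $n$ is a solution. If the orbit is infinite, this series has arbitrarily long gaps and infinitely many nonzero terms. Its coefficients therefore satisfy no linear recurrence with constant coefficients.

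(b) The equation reads $(n-\lambda)G_n=\sum_{g(i)=n}G_i$. Thus every exponent of $G$ other than $\lambda$ is the image of a smaller exponent of $G$. If $G\neq0$, it follows that $\lambda$ is a positive integer and that all exponents lie in its orbit $\lambda=n_0<n_1<\cdots$. The equation then reduces to $(n_{i+1}-\lambda)G_{n_{i+1}}=G_{n_i}$, and the claim follows.
\end{proof}

\section{Proof of Theorems \ref{thm:dec} and \ref{thm:lin}}

We embed $D$ in the skew field $k(x)((\d^{-1}))$ of formal pseudodifferential operators. The \emph{symbol} of $w=\sum w_i\d^i$, where $w_i\in k(x)$, is $\sigma(w)=\sum w_it^i\in k(x)((t^{-1}))$. We have
\begin{gather*}
\sigma(fw)=f\sigma(w)\quad(f\in k(x)),\qquad \sigma(w\d)=t\sigma(w),\\
\sigma(\d w)=(\d_x+t)\sigma(w),\qquad \sigma(wx-xw)=\d_t\sigma(w).
\end{gather*}
By the last formula, the centralizer of $x$ in $D$ is $k(x)$. Applying the automorphism $x\mapsto\d$, $\d\mapsto-x$, we see that the centralizer of $\d$ is $k(\d)$. Our key observation is that a linear equation can express substitution.

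\begin{lemma}\label{lem:subst}
Let $\rho\in k[x]$ be nonconstant, let $f$ be a rational function in one variable, and let $u\in k(x)$. The equation
\[
\rho w-w\d=u-f(\d)
\]
has a solution $w\in D$ if and only if $u=f(\rho)$. If moreover $f$ is a polynomial, then it has a solution in $A_1$.
\end{lemma}

\begin{proof}
Write $f(s)-f(t)=(s-t)\sum_i\phi_i(s)\psi_i(t)$, a finite sum in which $\phi_i$ and $\psi_i$ are rational functions, and are polynomials if $f$ is. Then $w=\sum\phi_i(\rho)\psi_i(\d)$ is a solution for $u=f(\rho)$.

After subtracting this solution, it remains to show that $\rho w-w\d=u$ has no solution in $D$ when $0\neq u\in k(x)$. A solution has symbol $u/(\rho-t)$. If it lies in $D$, then $Qw=P$ for some $P,Q\in k(x)\langle\d\rangle$ with $Q=\sum_{i\le l}q_i\d^i$ and $q_l\ne0$. Hence
\[
\sum_{i\le l}q_i\,(\d_x+t)^i\Bigl(\frac{u}{\rho-t}\Bigr)=\sigma(P).
\]
The right side is a polynomial in $t$. Since $\rho'\ne0$, the left side has a pole of order $l+1$ at $t=\rho$. This is a contradiction.
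\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Take unknowns $f_j,u_j,w_j$ for $0\le j<m$ and $v_j,z_j$ for $j\in J$. Consider the equations
\begin{gather*}
\d f_j=f_j\d,\qquad xu_j=u_jx,\qquad x^mw_j-w_j\d=u_j-f_j\qquad(0\le j<m),\\
xv_j=v_jx,\qquad x^{a_j}z_j-z_j\d=v_j-f_j\qquad(j\in J),\\
\sum_{j=0}^{m-1}x^ju_j-\sum_{j\in J}x^{g(j)}v_j=x^n.
\end{gather*}
After adding one unused unknown, this is a square system of the form \eqref{eq:sys}.

Suppose that it has a solution in $D$. Then $f_j=f_j(\d)$ is a rational function of $\d$, and $u_j,v_j\in k(x)$. By Lemma \ref{lem:subst} we have $u_j=f_j(x^m)$ and $v_j=f_j(x^{a_j})$. Put $G=\sum_jx^jf_j(x^m)\in k(x)$. Since $g(j+mi)=g(j)+a_ji$, the last equation says that $G-\cT G=x^n$ in $k((x))$. By Lemma \ref{lem:orbit}(a) we obtain $n\in H$.

Conversely, let $n\in H$. Write the polynomial solution of $G=x^n+\cT G$ as $\sum_jx^jf_j(x^m)$. Then Lemma \ref{lem:subst} provides a solution in $A_1$.
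\end{proof}

We now turn the system \eqref{eq:sys} into a module. Let $E_3=\mathrm{diag}(1,2,\ldots,d)$ and let $E_4$ be the matrix of a cyclic permutation of order $d$. A matrix over $D$ that commutes with $E_3$ and $E_4$ has the form $u\cdot1$ with $u\in D$.

For $0\le i\le4$ let $S_i$ be the $d\times5d$ matrix that projects $(\mathbf v_0,\ldots,\mathbf v_4)\in(D^d)^5$ to $\mathbf v_i$. Let $S_5=(E_0\ E_1\ E_2\ E_3\ E_4)$ and $(t_0,\ldots,t_5)=(1,x,\d,0,0,0)$. For $n\ge1$ put $\mathbf c_5=-x^n\mathbf e$, and for $n=0$ put $\mathbf c_5=0$. In both cases put $\mathbf c_i=0$ for $i<5$. With $\pi=\prod_{i=0}^5(y-i)$ we define
\begin{gather*}
\alpha_i=\begin{pmatrix}S_i&\mathbf c_i\\0&t_i\end{pmatrix},\qquad
\alpha=\sum_{i=0}^5\frac{\alpha_i}{y-i},\\
\Omega_n=\begin{pmatrix}0&\alpha\\0&0\end{pmatrix},\qquad
\bL_n=(\d_y-\Omega_n)\,\pi .
\end{gather*}
Thus $\bL_n$ is an upper triangular matrix over $A_2$ of size $\ell=6d+2$, and all its diagonal entries equal $\d_y\pi$. We write $M_n=\cM(\bL_n)$.

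Reorder the indices so that the two belonging to the entries $t_i$ come last. Then
\begin{equation}\label{eq:block}
\bL_n=\begin{pmatrix}\bL_T&\mathbf C_n\\0&\bL_N\end{pmatrix},
\end{equation}
where $\bL_T$ and $\bL_N$ are upper triangular and independent of $n$, and $\mathbf C_0=0$. So with $N=\cM(\bL_N)$ and $T=\cM(\bL_T)$ we have exact sequences
\begin{equation}\label{eq:ext}
0\to N\to M_n\to T\to0,\qquad\text{and}\qquad M_0=N\oplus T.
\end{equation}

\begin{proposition}\label{prop:main}
Let $n\ge1$. If $n\in H$, then $\bL_n$ is conjugate to $\bL_0$ under $GL_\ell(A_1)$. If $n\notin H$, then $C_2\otimes_{A_2}M_n$ is indecomposable.
\end{proposition}

\begin{proof}
Let $n\in H$. Take a solution $\bb\in A_1^d$ of \eqref{eq:sys}, and let $\mathbf v=(\bb t_0,\ldots,\bb t_4)$, written as a column. Then $S_i\mathbf v+\mathbf c_i=\bb t_i$ for $0\le i\le5$. This says that the block diagonal matrix $\Gamma$ with blocks
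$\left(\begin{smallmatrix}1&\bb\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&\mathbf v\\0&1\end{smallmatrix}\right)$
satisfies $\Omega_n\Gamma=\Gamma\Omega_0$. Since $\Gamma$ commutes with $y$ and $\d_y$, we obtain $\bL_n\Gamma=\Gamma\bL_0$.

Now let $n\notin H$. Since $\pi$ is a unit in $C_2$, the module $C_2\otimes M_n$ has an $F$-basis which, written as a column $\mathbf f$, satisfies $\d_y\mathbf f=\Omega_n\mathbf f$. Its endomorphisms are the maps $\mathbf f\mapsto\Gamma\mathbf f$, where $\Gamma$ is a matrix over $F$ with $\Gamma'=\Omega_n\Gamma-\Gamma\Omega_n$. Here the prime denotes differentiation in $y$. Suppose that
$\Gamma=\left(\begin{smallmatrix}\Gamma_1&\Gamma_2\\\Gamma_3&\Gamma_4\end{smallmatrix}\right)$
is such a matrix and that it is idempotent. Then
\[
\Gamma_3'=0,\qquad\Gamma_1'=\alpha\Gamma_3,\qquad\Gamma_4'=-\Gamma_3\alpha,\qquad\Gamma_2'=\alpha\Gamma_4-\Gamma_1\alpha .
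\]
The skew field $F$ embeds in $D((y-i))$ for each $i$. Hence its constants are the elements of $D$, and a derivative has residue zero at $y=i$. So $\Gamma_3$ has entries in $D$, and $\alpha_i\Gamma_3=0$ for all $i$. The $\alpha_i$ have no common kernel, so $\Gamma_3=0$. It follows that $\Gamma_1$ and $\Gamma_4$ are idempotent matrices over $D$, and taking residues once more gives $\alpha_i\Gamma_4=\Gamma_1\alpha_i$ for all $i$.

Write
\[
\Gamma_1=\begin{pmatrix}U&\bb\\\mathbf r&\beta\end{pmatrix},\qquad
\Gamma_4=\begin{pmatrix}V&\mathbf v\\\mathbf s&\gamma\end{pmatrix},\qquad \beta,\gamma\in D,
\]
and compare the four blocks of $\alpha_i\Gamma_4=\Gamma_1\alpha_i$.

The lower left block is $t_i\mathbf s=\mathbf rS_i$. Taking $i=3$ gives $\mathbf r=0$, and then $i=0$ gives $\mathbf s=0$. The lower right block for $i=0$ now gives $\gamma=\beta$.

The upper left block is $S_iV=US_i$. The cases $i\le4$ give $V=\mathrm{diag}(U,\ldots,U)$, and the case $i=5$ then shows that $U$ commutes with $E_3$ and $E_4$. Thus $U=u\cdot1$. Both $u$ and $\beta$ are idempotents of $D$, so they lie in $\{0,1\}$.

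The upper right block is $S_i\mathbf v+\mathbf c_i\beta=u\mathbf c_i+\bb t_i$. For $i\le4$ it gives $\mathbf v_i=\bb t_i$, and for $i=5$ it gives
\[
E_0\bb+E_1\bb\,x+E_2\bb\,\d=(\beta-u)\,x^n\mathbf e .
\]
Since $n\notin H$, Theorem \ref{thm:lin} forces $\beta=u$. So $\Gamma$ is an upper triangular idempotent all of whose diagonal entries equal $u$. Hence $\Gamma$ is $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
The module $M_n$ has a filtration whose factors are isomorphic to $A_2/A_2\d_y\pi$. This factor maps onto $A_1\otimes k[y,\pi^{-1}]$ by $1\mapsto1\otimes\pi^{-1}$. The map is an isomorphism, because over $k[y]\langle\d_y\rangle$ both the cyclic module defined by $\d_y\pi$ and the module $k[y,\pi^{-1}]$ have length $7$. Thus $M_n$ is torsion-free over $A_1[y]$.

The rings $B_2$ and $C_2$ are Ore localizations of $A_2$ at sets of nonzero elements of $A_1[y]$. So $R\otimes M_n$ embeds in $C_2\otimes M_n$, and nonzero direct summands remain nonzero after localization. By Proposition \ref{prop:main} and \eqref{eq:ext}, the module $R\otimes M_n$ is decomposable if and only if $n\in H$. For the same reason, $\bL_n$ and $\bL_0$ are conjugate over $R$ if and only if $n\in H$.
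\end{proof}

\section{Proof of Theorem \ref{thm:sim}}

We have shown that $M_n\cong M_0$ exactly when $n\in H$. We now add one and the same direct summand to $M_n$ and $M_0$ so that both become modules of single operators. Until the end of the proof we take $k=\QQ$ and write $A=A_2$.

Call a left $A$-module \emph{elementary} if it has a finite filtration whose factors have the form $A/A\d_y$ or $A/A(y-i)$. Define elementary right modules in the same way. If $\bL$ is a triangular matrix of size $l$ with diagonal entries $\d_y\pi$, then $\cM(\bL)$ is elementary. So is the right module
\[
\cM(\bL)^\vee=\Ext^1_A(\cM(\bL),A)=A^{l\times1}/\bL A^{l\times1}.
\]
This applies to $N$ and $T$.

The following lemma adapts an argument of Stafford \cite{Stafford}. Its analogue for right modules follows by applying the standard anti-automorphism of $A$.

\begin{lemma}\label{lem:gen}
Let $W$ be a torsion $A$-module with an elementary submodule $V$. Suppose that the image of $w\in W$ generates $W/V$, and let $0\ne s\in A$. Then $w+sv$ generates $W$ for some $v\in V$.
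\end{lemma}

\begin{proof}
By induction on the length of the filtration we may assume that $V$ is a single factor. After applying an automorphism of $A$, we may assume that $V=A/A\d_y=A_1\otimes k[y]$. Choose $t\ne0$ with $tw=0$. It suffices to find $v$ such that $tsv=t(w+sv)$ generates $V$.

The module $k[y]$ over $k[y]\langle\d_y\rangle$ is absolutely simple. By the density theorem, an element $\sum b_i\otimes y^i$ therefore generates $(\sum A_1b_i)\otimes k[y]$. We also have
\[
ts\,(f\otimes y^j)=\sum_{|i|\le i_0}\beta_i(j)f\otimes y^{j+i}\qquad(f\in A_1),
\]
where the $\beta_i$ are polynomials in $j$ with coefficients in $A_1$, not all zero.

Start with $v=0$, and let $I$ be the left ideal of $A_1$ generated by the coefficients of $tsv$. Suppose that $I\neq A_1$. Choose $j$ such that some $\beta_i(j)$ is nonzero and $j-i_0$ exceeds all exponents of $y$ in $tsv$. Since $A_1$ is simple, there is $f\in A_1$ with $\beta_i(j)f\notin I$. Replacing $v$ by $v+f\otimes y^j$ then enlarges $I$. As $A_1$ is noetherian, we reach $I=A_1$ after finitely many steps.
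\end{proof}

\begin{lemma}\label{lem:summand}
Let $\bL$ be a triangular matrix with diagonal entries $\d_y\pi$, and let $0\neq P\in A$. There is a nonzero $Q\in1+AP$ such that $\cM(\bL)$ is a direct summand of $\cM(Q)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gen} there is a row $\mathbf u$ such that $P\mathbf u$ generates $\cM(\bL)$. There is also a column $\mathbf z$ with entries in $AP$ that generates $\cM(\bL)^\vee$. So we can write the identity matrix as
\[
1=\bb_0\mathbf u+\mathbf X\bL=\mathbf z\mathbf a+\bL\mathbf Y,
\]
where $\bb_0$ is a column with entries in $AP$, $\mathbf a$ is a row, and $\mathbf X,\mathbf Y$ are square matrices.

Let $I$ be the annihilator of the class of $\mathbf u$. The element $h=1-\mathbf u\bb_0$ and the entries of $\bL\bb_0$ lie in $I$, because $h\mathbf u=\mathbf u\mathbf X\bL$ and $\bL\bb_0\mathbf u=(1-\bL\mathbf X)\bL$. Put
\[
Q=\mathbf a\bL\bb_0+(1-\mathbf a\mathbf z)h,\qquad
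\bb=\bb_0-\mathbf Y\bL\bb_0+\mathbf Y\mathbf zh .
\]
Then $Q\in I$ and $Q\in1+AP$. The entries of $\bb-\bb_0$ lie in $I$. Using $\bL\mathbf Y=1-\mathbf z\mathbf a$ we find that $\bL\bb=\mathbf zQ$.

Hence $\mathbf r\mapsto\mathbf r\bb$ defines a map $\cM(\bL)\to\cM(Q)$, and $1\mapsto\mathbf u$ defines a map in the opposite direction. The composite sends $\mathbf r$ to $\mathbf r\bb\mathbf u\equiv\mathbf r\bb_0\mathbf u\equiv\mathbf r$, so it is the identity of $\cM(\bL)$. Finally $Q\ne0$, since $A$ has no nonzero torsion submodule.
\end{proof}

We apply Lemma \ref{lem:summand} first to $\bL_N$ and the element $1$, and call the resulting operator $P$. We then apply it to $\bL_T$ and $P$. This gives nonzero $P,Q\in A$, independent of $n$, such that
\[
W:=A/AP=N\oplus N',\qquad A/AQ=T\oplus T',\qquad Q\in1+AP.
\]
Dualizing, we have $V:=A/QA=T^\vee\oplus T'^\vee$. Let $w\in W$ and $z\in V$ be the classes of $1$. Then
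\[
\Ext^1_A(\cM(Q),\cM(P))=A/(QA+AP)=V\otimes_AW,
\]
and $\Ext_A^1(T,N)=T^\vee\otimes_AN$ is a direct summand of this group. The class of $X\in A$ is $z\otimes Xw$. It corresponds to the extension
\[
\cE(X)=\langle\,e,f\mid Qe=Xf,\ Pf=0\,\rangle .
\]
The class of $1$ is zero, since $1\in QA+AP$.

\begin{lemma}\label{lem:three}
Let $U,X\in A$ satisfy $UXw=w$ and $zXU=z$. Then $\cM(PUQ)\cong\cM(U)\oplus\cE(X)$.
\end{lemma}

\begin{proof}
The module $\cM(PUQ)$ has generators $e_1,e_2,e_3$ and relations $Qe_1=e_2$, $Ue_2=e_3$, $Pe_3=0$. Write $1=XU+QY$, and put $e_1'=e_1-Ye_2$ and $e_2'=e_2-Xe_3$. Since $UX-1\in AP$, the relations are equivalent to $Pe_3=0$, $Ue_2'=0$ and $Qe_1'=Xe_3$.
\end{proof}

We will use the following observation three times. Let $z_1$ generate a right module $V_1$ and let $w_1$ generate a left module $W_1$. If $v\in V_1$ and $\nu\in W_1$ satisfy $z_1\otimes\nu=v\otimes w_1$, then
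\begin{equation}\label{eq:interp}
\text{there is }a\in A\text{ with }aw_1=\nu\text{ and }z_1a=v.
\end{equation}
Indeed, write $V_1=A/I'$ and $W_1=A/I$, so that $V_1\otimes W_1=A/(I'+I)$. Representatives of $v$ and $\nu$ differ by an element of $I'+I$, and so they can be modified to agree.

\begin{proposition}\label{prop:rotate}
For every $\gamma_0\in T^\vee\otimes N$ there are $X,a,b\in A$ such that $X$ has class $\gamma_0$ and the element $U=1-aPQb$ satisfies $UXw=w$ and $zXU=z$.
\end{proposition}

\begin{proof}
Choose $\nu\in N$ and $\tau\in T^\vee$ with $z\otimes\nu=\tau\otimes w=\gamma_0$. These equations are unaffected if we add an element of $QN$ to $\nu$, or an element of $T^\vee P$ to $\tau$. By Lemma \ref{lem:gen} we may therefore assume that $w+\nu$ generates $W$ and that $z+\tau$ generates $V$. By \eqref{eq:interp} there is $c\in A$ with $cw=\nu$ and $zc=\tau$.

Put $X=1+c$. Then $X$ has class $\gamma_0$, the elements $Xw$ and $zX$ are generators, and
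\[
\gamma:=zX\otimes\nu=\gamma_0+\tau\otimes\nu=\tau\otimes Xw\ \in\ T^\vee\otimes N.
\]

Let $S=PQ$. By Lemma \ref{lem:gen} there is $v\in T^\vee$ such that $vS$ generates $T^\vee$. Hence $\gamma=vS\otimes\mu$ for some $\mu\in N$. Choose $t\neq0$ with $vSt=0$. We may add any element of $tN$ to $\mu$. By Lemma \ref{lem:gen}, applied with $s=St$, we may thus assume that $S\mu$ generates $N$.

In $V\otimes N$ we have $zX\otimes\nu=v\otimes S\mu$. In $T^\vee\otimes W$ we have $vS\otimes\mu=\tau\otimes Xw$. So \eqref{eq:interp} gives $a,b\in A$ with
\[
aS\mu=\nu,\qquad zXa=v,\qquad bXw=\mu,\qquad vSb=\tau .
\]
For $U=1-aSb$ we obtain $UXw=(w+\nu)-\nu=w$ and $zXU=(z+\tau)-\tau=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sim}]
Let $n\ge1$, and let $\gamma_0\in T^\vee\otimes N$ be the class of the extension \eqref{eq:ext}. A representative $c_n\in A$ of $\gamma_0$ is obtained by multiplying the block $\mathbf C_n$ of \eqref{eq:block} by a fixed row and a fixed column. So it is computable from $n$.

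By Proposition \ref{prop:rotate} there are $X,a,b\in A$ such that $U=1-aPQb$ satisfies
\[
X-c_n\in QA+AP,\qquad UX-1\in AP,\qquad XU-1\in QA .
\]
We can find them by enumerating all triples together with all possible cofactors. Put $U'=1-QbaP$ and
\[
L_n=PUQ,\qquad L_n'=PU'Q .
\]
Since $UXw=w$ and $U'w=w$, these operators are nonzero.

For any $\alpha,\beta\in A$, the module $\langle e,f\mid e=\alpha f,\ f=\beta e\rangle$ is isomorphic to both $\cM(1-\alpha\beta)$ and $\cM(1-\beta\alpha)$. Taking $\alpha=aP$ and $\beta=Qb$ gives $\cM(U)\cong\cM(U')$. Now apply Lemma \ref{lem:three} to the pairs $(U,X)$ and $(U',1)$. We have $\cE(X)\cong M_n\oplus N'\oplus T'$ and $\cE(1)\cong M_0\oplus N'\oplus T'$. With $Z_n=\cM(U)\oplus N'\oplus T'$ we conclude that
\begin{equation}\label{eq:final}
\cM(L_n)\cong M_n\oplus Z_n,\qquad\cM(L_n')\cong M_0\oplus Z_n .
\end{equation}
These isomorphisms persist when we extend scalars from $\QQ$ to an arbitrary $k$.

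If $n\in H$, then $M_n\cong M_0$ by Proposition \ref{prop:main}. So $L_n$ and $L_n'$ are similar in $A_2$, and hence in $B_2$ and $C_2$.

Conversely, if they are similar in one of the three rings, then they are similar in $C_2$. As $C_2$ is a principal ideal domain, the modules in \eqref{eq:final} have finite length after tensoring with $C_2$. The Krull--Schmidt theorem then gives $C_2\otimes M_n\cong C_2\otimes M_0$. The latter module is decomposable, so $n\in H$ by Proposition \ref{prop:main}. Since $H$ is not recursive, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:sol} and Corollary \ref{cor:ps}}

In this section the substitutions are realized by restriction to curves. Put
\[
\Pi=(y-x^m)^2\prod_{j\in J}(y^m-x^{ma_j}),\qquad r=\deg_y\Pi .
\]
For $\lambda\in k$ define a $k(x)$-linear map $\epsilon\colon k(x)[y]\to k(x)$ by
\[
\epsilon(y^n)=\begin{cases}(n-\lambda)x^{mn}-x^{mg(n)}&\text{if $n$ is active},\\(n-\lambda)x^{mn}&\text{otherwise}.\end{cases}
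\]
For $G\in k[y]$ we have
\begin{equation}\label{eq:eps}
\epsilon(G)=(yG'-\lambda G-\cT G)\big|_{y=x^m}.
\end{equation}

The map $\epsilon$ vanishes on the ideal generated by $\Pi$. Indeed, the map $y^n\mapsto(n-\lambda)x^{mn}$ kills the multiples of $(y-x^m)^2$. For $j\in J$, the map that sends $y^n$ to $x^{a_jn}$ if $n\equiv j\pmod m$, and to $0$ otherwise, kills the multiples of $y^m-x^{ma_j}$.

For $v\in k(x)[y]$ let $[v]_r$ be the coefficient of $y^r$. Let $v_{\le r}$ and $v_{>r}$ be the sums of the terms of degree at most $r$ and greater than $r$, respectively. Define
\[
\mu(q)=[\Pi q]_r+\epsilon\bigl((\Pi q)_{>r}\bigr)=[\Pi q]_r-\epsilon\bigl((\Pi q)_{\le r}\bigr)\qquad(q\in k(x)[y]).
\]
The first expression shows that $\mu(1)=1$. The second shows that $\mu(y^i)=0$ for $i>r$. Put
\[
\Theta(\eta)=(1+\eta)^r\sum_{i=0}^r\mu(y^i)\frac{\eta^i}{i!}.
\]
This polynomial has degree at least $r$ and constant term $1$. Its coefficients are polynomials in $x$ and $\lambda$ over $\QQ$, of degree at most one in $\lambda$. By construction,
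\begin{equation}\label{eq:theta}
\bigl(\Theta(\d_y)p\bigr)\big|_{y=0}=\mu\bigl((1+\d_y)^rp\bigr)\qquad(p\in k(x)[y]).
\end{equation}
Writing $\Theta'=d\Theta/d\eta$, we define
\begin{equation}\label{eq:L}
\Xi=y\,\Theta(\d_y)-\Theta'(\d_y),\qquad
L+\lambda L'=\d_x\,\d_y^{\,r}\,\Pi\,(1+\d_y)^r\,\Xi .
\end{equation}

Below, a \emph{pole} of an element of $k(x,y)$ means a finite pole in the variable $y$, over the algebraic closure of $k(x)$.

\begin{lemma}\label{lem:xi}
The operator $\Xi$ is injective on $k(x,y)$. A polynomial $p\in k(x)[y]$ lies in its image if and only if $(\Theta(\d_y)p)|_{y=0}=0$. If moreover $p\in k[x,y]$, then its preimage lies in $k[x,y]$.
\end{lemma}

\begin{proof}
We have the operator identity $\Theta(\d_y)\,\Xi=y\,\Theta(\d_y)^2$. So $\Xi w=p$ implies $y\,\Theta(\d_y)^2w=\Theta(\d_y)p$. Since $\Theta$ is nonconstant, a pole of $w$ would give a pole of the left side. Hence $w\in k(x)[y]$, and setting $y=0$ gives the stated condition.

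Next, $\Xi y^i$ is a monic polynomial in $y$ of degree $i+1$ with coefficients in $k[x]$. This proves injectivity. It also shows that every $p\in k(x)[y]$ can be written as $\Xi w+c$ with $c\in k(x)$, where $w\in k[x,y]$ if $p\in k[x,y]$. Applying $\Theta(\d_y)$ and setting $y=0$ gives $c=(\Theta(\d_y)p)|_{y=0}$.
\end{proof}

\begin{lemma}\label{lem:poles}
Let $p\in k(x,y)$, and suppose that $v=\Pi(1+\d_y)^rp$ satisfies $\d_x\d_y^rv=0$. Then $p\in k(x)[y]$. Moreover $v=G+f$, where $G\in k[y]$ and $f\in k(x)[y]$ has degree less than $r$.
\end{lemma}

\begin{proof}
Choose $x_0\in\QQ$ such that $G=v(x_0,y)\in k(y)$ is defined. Since $\d_y^rv$ does not depend on $x$, the difference $f=v-G$ is killed by $\d_y^r$. So $f$ is a polynomial in $y$ of degree less than $r$.

Suppose that $G$ has a pole at $c\in\bar k$, and expand in powers of $t=y-c$. The series $e^tv/\Pi=\d_t^r(e^tp)$ has residue zero. Since $\Pi(x,c)\neq0$, the series $e^tf/\Pi$ has no pole. Write $e^tG=\sum\gamma_it^i$ with $\gamma_i\in\bar k$, and write $1/\Pi=\sum_{i\ge0}h_i(x)t^i$. We obtain the nontrivial linear relation
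\[
\sum_{i\ge0}\gamma_{-i-1}h_i=0 .
\]
On the other hand $1/\Pi=h_0\prod_\rho\bigl(1-t/(\rho-c)\bigr)^{-1}$, where $\rho$ runs over the roots of $\Pi$ with multiplicity. Two of these roots equal $x^m$, and the others are monomials in $x$ of larger degree. Hence the expansion of $h_i/h_0$ at $x=\infty$ has leading term $(i+1)x^{-mi}$. The $h_i$ are therefore linearly independent over $\bar k$, a contradiction.

So $G$ is a polynomial and $v$ has no poles. A pole of $p$ would give a pole of $(1+\d_y)^rp$ of order greater than $r$, and hence a pole of $v$. Thus $p\in k(x)[y]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
Let $H'=\{n\in H: n>r\}$. Clearly (1) implies (2).

Assume (2), and let $w$ be a nonzero rational solution. Put $p=\Xi w$, $q=(1+\d_y)^rp$ and $v=\Pi q$. By Lemma \ref{lem:poles}, both $p$ and $q$ lie in $k(x)[y]$, and $v=G+f$ as in that lemma. By Lemma \ref{lem:xi} we have $p\ne0$, and so $v$ has degree at least $r$. By Lemma \ref{lem:xi} and \eqref{eq:theta} we also have
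\[
0=\mu(q)=[G]_r+\epsilon(G_{>r}).
\]
Here $[G]_r$ lies in $k$, while $\epsilon(G_{>r})$ is a polynomial in $x$ without constant term. So both vanish, and $G_{>r}\neq0$. By \eqref{eq:eps} and Lemma \ref{lem:orbit}(b), we have $\lambda\in H$, and the lowest exponent of $G_{>r}$ is $\lambda$. Hence $\lambda\in H'$.

Assume (3). By Lemma \ref{lem:orbit}(b) there is a nonzero $G\in y^{r+1}k[y]$ with $\epsilon(G)=0$. Division by the monic polynomial $\Pi$ gives $\Pi q=G+f$, where $0\ne q\in k[x,y]$ and $\deg_yf<r$. Then $\mu(q)=\epsilon(G)=0$. The operator $1+\d_y$ is bijective on $k[x,y]$, so $q=(1+\d_y)^rp$ for some $p\in k[x,y]$. By \eqref{eq:theta} and Lemma \ref{lem:xi}, we have $p=\Xi w$ for a nonzero $w\in k[x,y]$. Finally $(L+\lambda L')w=\d_x\d_y^r(G+f)=0$, which is (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ps}]
The pairing $\langle u,w\rangle=(w(\d_x,\d_y)u)(0,0)$ identifies $k[[x,y]]$ with the dual space of $k[x,y]$. Let $\lambda>r$ be an integer. The transpose of $L+\lambda L'$ is its image $P_\lambda$ under the anti-automorphism of $A_2$ that exchanges $x$ with $\d_x$ and $y$ with $\d_y$. So $P_\lambda u=c$ is solvable in $k[[x,y]]$ if and only if $c$ is orthogonal to all polynomial solutions of $(L+\lambda L')w=0$.

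Consider the functional that sends $w$ to the coefficient of $x^0y^\lambda$ in $\Pi(1+\d_y)^r\Xi w$. It vanishes on all monomials above a computable degree, so it is given by a computable polynomial $c_\lambda$. By the proof of Theorem \ref{thm:sol}, it is nonzero on every nonzero solution. Hence $P_\lambda u=c_\lambda$ is solvable if and only if $\lambda\notin H'$.
\end{proof}

\section{Remarks}

\begin{remark}\label{rem:more}
Theorem \ref{thm:sim} holds for operators in any number $\nu\ge2$ of variables, with polynomial or rational function coefficients, and the same $L_n,L_n'$ can be used. To see this, let $\tilde D$ be the skew field of fractions of the Weyl algebra in all the variables except $y$. It embeds in an iterated skew Laurent series ring over $D$ whose variables commute with $D$. Taking constant coefficients turns a solution of \eqref{eq:sys} in $\tilde D$ into a solution in $D$. This is the only special property of $D$ used in the second part of Proposition \ref{prop:main}. So that proposition, and the Krull--Schmidt argument following \eqref{eq:final}, remain valid with $\tilde D$ in place of $D$.
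\end{remark}

\begin{remark}
The operators in \eqref{eq:L} have a simple shape. Each is $\d_x$ composed with an ordinary differential operator in $y$, in which $x$ is only a parameter. Their order and degree are bounded independently of $\lambda$. For $\lambda\in H'$, the solution constructed above has degree $n_*-r-1$ in $y$, where $n_*$ is the last term of the orbit of $\lambda$. No computable function of $\lambda$ bounds this degree. For ordinary differential equations, by contrast, the indicial equation at infinity gives such a bound.
\end{remark}

\begin{remark}
Similarity in $A_2$ can be confirmed by a search, since an isomorphism and its inverse are described by finitely many operators. Theorem \ref{thm:sim} therefore implies that the degrees of these operators admit no computable bound in terms of $L$ and $L'$. This should be compared with \cite{BHL}, where the factors of an element lie in a finite-dimensional space that can be read off from its degree.
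\end{remark}

\section{Conclusion}

In the second Weyl algebra all factorizations of an element can be computed, but one cannot decide whether two elements define the same module, whether a module splits, or whether an equation has a polynomial solution. An algorithm for any of these problems must therefore restrict its input, as the algorithms for holonomic systems do.

Several questions remain open. The operators $L_n$ and $L_n'$ are reducible by construction, and we do not know whether similarity is decidable for irreducible elements of $A_2$. The modules $M_n$ have evident submodules, so our method says nothing about deciding simplicity of a module, or irreducibility in $B_2$ or $C_2$. It also leaves untouched the question in \cite{BHL} of deciding whether an element has finitely many factorizations. Finally, it would be interesting to determine for which $G$-algebras the similarity problem is decidable. The shift and $q$-Weyl algebras are the natural cases to examine first.

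\end{document}
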